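\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,slashed,geometry,indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\slashed{D}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A sharp supersymmetric Moser--Trudinger--Onofri inequality and the super-Liouville equations with negative coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact range of cosmological constants for which the super-Liouville action on the two-sphere, restricted to first eigenspinors, is bounded from below. If $\lambda_1$ is the first Dirac eigenvalue of $e^{2u}g_0$, we show that
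\[
\fint\big(|\nabla u|^2+2u\big)+2\log\lambda_1\ \ge\ A\Big(\lambda_1^2\fint e^{2u}-1\Big)-C
\]
holds for all $u$ with a finite constant $C$ if and only if $A\le4$. For $A\le 3$ one can take $C=0$, with equality exactly for round metrics. For rotationally symmetric metrics one can take $C=0$ up to $A=4$. The range $A\le1$ follows from the inequalities of Onofri and B\"ar, while $A>1$ requires a reverse form of B\"ar's inequality. This is the range of the negative coupling, and it contains the original equation of Jost, Wang and Zhou. We classify the least-energy solutions of that equation among those given by first eigenspinors, and we prove existence for even coefficient functions below the sharp threshold. One ingredient is a Moser--Trudinger inequality whose right-hand side is linear, rather than exponential, in the Dirichlet energy.
\end{abstract}

\noindent{\bf Keywords:} super-Liouville equation; Dirac operator; Moser--Trudinger--Onofri inequality; B\"ar's inequality; sharp constant; least-energy solutions; classification

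\section{Introduction}

On the round sphere $(\Sp,g_0)$, the Liouville equation
\[
-\Delta u=Ke^{2u}-1
\]
says that the metric $e^{2u}g_0$ has Gaussian curvature $K$. Its variational theory, from Moser's solution of the Nirenberg problem for even $K$ \cite{Mo} to the work of Chang and Yang \cite{CY}, rests on sharp exponential inequalities. Let $\fint$ denote the mean value over $\Sp$, let $\bar u=\fint u$, and set
\[
S[u]=\fint|\nabla u|^2+2\bar u .
\]
The basic inequality is that of Moser, Trudinger and Onofri \cite{On},
\begin{equation}\label{onofri}
S[u]\ge\log\fint e^{2u},\qquad u\in H^1(\Sp).
\end{equation}
It is M\"obius invariant, and equality holds exactly when $e^{2u}g_0$ is round, that is, has constant curvature.

A supersymmetric extension of Liouville theory appears in Polyakov's work on the fermionic string \cite{Po}. Jost, Wang and Zhou \cite{JWZ} began the analytic study of the corresponding system for a function $u$ and a spinor $\psi$. On the sphere, with coefficient functions $h_1$ and $h_2$, this super-Liouville equation reads
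\begin{equation}\label{SL}
\begin{cases}
-\Delta u=h_1e^{2u}-1+h_2e^u|\psi|^2,&\text{on }\Sp,\\
\D\psi=h_2e^u\psi,&\text{on }\Sp .
\end{cases}
\end{equation}
Its solutions are the critical points of
\[
E(u,\psi)=\int_{\Sp}\Big[|\nabla u|^2+2u-h_1e^{2u}+2\big(\langle\D\psi,\psi\rangle-h_2e^u|\psi|^2\big)\Big]\,\mathrm dv+4\pi .
\]

The original equation of \cite{JWZ} is the case $h_1\equiv2$, $h_2\equiv-1$. Its regularity and blow-up theory were developed in \cite{JWZ,JWZZ}, and \cite{JWZ} exhibits the solutions $(0,\varphi)$, where $\varphi$ is a Killing spinor of length one.

The variational theory has been developed for other signs. Jevnikar, Malchiodi and Wu treated $h_1\equiv-1$ on surfaces of higher genus \cite{JMW1}, and $h_1\equiv1$, $h_2\equiv\rho>0$ on the sphere \cite{JMW2}. Han and Zhou \cite{HZ} studied positive coefficient functions on the sphere. They considered the existence problem for even coefficients, and they classified the nontrivial least-energy solutions for constants with $h_1<h_2^2$. They also gave a supersymmetric version of \eqref{onofri}. That version involves $|\D|$ and is not M\"obius invariant, and its spinorial ingredient has no extremal.

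The sign of $h_2$ changes the problem in an essential way. For positive coefficients, integrating the first equation bounds the area. The classification in \cite{HZ} then follows from \eqref{onofri} and B\"ar's lower bound \cite{Ba} for the first Dirac eigenvalue. For $h_2<0$ this bound on the area is lost. The term $-h_1\int e^{2u}$ has to be controlled by the Dirac equation, and B\"ar's inequality points in the wrong direction.

In this paper we prove the inequality that is needed, and we find its sharp constant. Let $\lambda_1(u)$ be the first positive Dirac eigenvalue of $e^{2u}g_0$, that is, the least $\lambda>0$ for which $\D\psi=\lambda e^u\psi$ has a nonzero solution. For $A\in\R$ define
\begin{equation}\label{JA}
J_A(u)=S[u]+2\log\lambda_1(u)-A\Big(\lambda_1(u)^2\fint e^{2u}-1\Big).
\end{equation}
This functional is invariant under M\"obius transformations and under the addition of constants.

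When $h_2$ vanishes nowhere, we call a solution of \eqref{SL} \emph{principal} if $\psi\not\equiv0$ and $\lambda_1(u+\log|h_2|)=1$. In other words, $\psi$ is a first eigenspinor. Such solutions play the role that positive solutions play for scalar equations. If $h_1,h_2$ are constants and $A=h_1/h_2^2$, then every principal solution satisfies
\begin{equation}\label{EJ}
E(u,\psi)=4\pi\big(J_A(u)+1-A-2\log|h_2|\big).
\end{equation}
Thus $J_A$ is the super-Liouville action restricted to first eigenspinors. Some restriction on the eigenvalue is necessary in the variational problem. Indeed, on the pairs formed by $u=\log(k/|h_2|)$ and a solution of the Dirac equation, $E\to-\infty$ as $k\to\infty$ whenever $A>0$.

Our main result is the following.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] If $A\le3$, then $J_A(u)\ge0$ for all $u\in H^1(\Sp)$. Equality holds if and only if $e^{2u}g_0$ is round.
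\item[(ii)] For all $u\in H^1(\Sp)$ we have $J_4(u)>-\log5$.
\item[(iii)] If $A>4$, then $\inf J_A=-\infty$.
\end{itemize}
In particular, $J_A$ is bounded from below if and only if $A\le4$.
\end{theorem}

\begin{remark}
Put $\alpha=\lambda_1(u)^2\fint e^{2u}$, and let $\delta=S[u]-\log\fint e^{2u}$ be the deficit in \eqref{onofri}. B\"ar's inequality states that $\alpha\ge1$. Theorem \ref{main} states that
\[
\delta\ge3(\alpha-1)-\log\alpha,\qquad \delta>4(\alpha-1)-\log(5\alpha).
\]
So it strengthens \eqref{onofri}, and it is at the same time a reverse B\"ar inequality. Note that $\alpha$ itself is unbounded, as Ammann and Jammes showed \cite{AJ}.

The closest earlier result is the estimate $\alpha\le1+\frac14\fint|\nabla u|^2$ of Agricola and Friedrich \cite[Theorem 2]{AF}. Combining it with the theorem of Gui and Moradifam recalled in Section 2 already gives (i) for $A\le2$, although we have not seen this consequence recorded. That combination loses a factor of two against the sharp constant $4$.
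\end{remark}

Under rotational symmetry, an exact sum-of-squares identity gives both optimal constants at once.

\begin{theorem}\label{radial}
If $u\in C^\infty(\Sp)$ is invariant under the rotations about an axis, then $J_4(u)\ge0$. Equality holds if and only if $e^{2u}g_0$ is round.
\end{theorem}

\begin{remark}
We conjecture that $J_4\ge0$ without any symmetry, but we have not proved this. For general $u$ and $3<A\le4$, Theorem \ref{main} gives only $J_A(u)\ge-(A-3)\log5$.
\end{remark}

The round metric maximizes the determinant of the Laplacian among metrics of given area \cite{On,OPS}. Theorem \ref{main} turns this into a sharp relation between two spectra.

\begin{corollary}\label{det}
Let $g$ be a smooth metric on $\Sp$ with area $4\pi$ and first positive Dirac eigenvalue $\lambda_1$. Then
\[
\frac{\det\Delta_g}{\det\Delta_{g_0}}\le\lambda_1^{2/3}\,\min\Big\{e^{1-\lambda_1^2},\ 5^{1/3}e^{\frac43(1-\lambda_1^2)}\Big\}.
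\]
The exponential rate $4/3$ is optimal.
\end{corollary}

Next we return to equation \eqref{SL}. The following theorem is the counterpart, for negative coupling, of the classification in \cite{HZ}.

\begin{theorem}\label{class}
Let $h_1,h_2$ be constants with $h_2<0$ and $1<A=h_1/h_2^2\le3$. Then every principal solution of \eqref{SL} satisfies
\[
E(u,\psi)\ge4\pi\big(1-A-2\log|h_2|\big).
\]
Equality holds if and only if, up to a M\"obius transformation,
\[
u\equiv-\log|h_2|,\qquad\psi=\sqrt{A-1}\,\varphi,
\]
where $\varphi$ is a Killing spinor with $\D\varphi=-\varphi$ and $|\varphi|\equiv1$. In particular, the least-energy principal solutions of the Jost--Wang--Zhou equation are exactly the M\"obius images of the solutions $(0,\varphi)$.
\end{theorem}

Finally, the endpoint inequality (ii) gives an existence theorem of Moser's type.

\begin{theorem}\label{exist}
Let $h_1,h_2$ be smooth even functions on $\Sp$ with
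\[
h_2<0,\qquad h_2^2<h_1<4h_2^2 .
\]
Then \eqref{SL} has a smooth principal solution $(u,\psi)$ with $u$ even. It has the least energy among all principal solutions with $u$ even.
\end{theorem}

\begin{remark}
The solution is found by minimizing the action over even $u$ and first eigenspinors. The number $4$ is optimal for this problem: for constants with $h_1>4h_2^2$ the infimum is $-\infty$, because the functions used to prove Theorem \ref{main}(iii) are even.
\end{remark}

The paper is organized as follows. Section 2 fixes the notation and recalls the two known inequalities that we use. Section 3 extracts a scalar inequality from the condition $\lambda_1(u)=1$. Section 4 proves the Moser--Trudinger inequality with linear growth. Theorem \ref{main} and Corollary \ref{det} are proved in Section 5, and Theorem \ref{radial} in Section 6. Section 7 contains the proofs of Theorems \ref{class} and \ref{exist}.

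\section{Geometric and analytic settings}

\subsection{Spinors on the sphere}

We refer to \cite{Gi} for the facts in this subsection. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product on spinors. Clifford multiplication by a vector $X$ satisfies
\[
\langle X\cdot\psi,\psi\rangle=0,\qquad|X\cdot\psi|=|X||\psi| .
\]
If $e_1,e_2$ is an oriented orthonormal frame, then multiplication by $e_1\cdot e_2$ preserves lengths and anticommutes with $\D$. The operator $\D$ on $\Sp$ has no kernel, and $\D^{-1}$ is bounded from $L^{4/3}$ to $L^4$. Its eigenspinors for the eigenvalues $\pm1$ are the Killing spinors, which have constant length.

\subsection{Conformal transformations}

For a M\"obius transformation $\phi$, put
\[
u_\phi=u\circ\phi+\tfrac12\log\det(d\phi),
\]
so that $e^{2u_\phi}g_0=\phi^*(e^{2u}g_0)$. We use the abbreviations
\[
G(u)=\fint|\nabla u|^2,\qquad a(u)=\fint e^{2u},\qquad m(u)=\fint e^u .
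\]
The quantities $S[u]$, $a(u)$ and $\lambda_1(u)$ do not change when $u$ is replaced by $u_\phi$. The quantities $G(u)$, $\bar u$ and $m(u)$ do change.

The conformal factors of the maps $\phi^{-1}$ are exactly the functions
\[
k_{s,\omega}(y)=\frac1{\cosh s-\sinh s\,(\omega\cdot y)},\qquad s\ge0,\ \omega\in\Sp .
\]
A direct integration gives
\[
\fint k_{s,\omega}^2=1,\qquad\fint k_{s,\omega}=\frac{s}{\sinh s},\qquad
\fint k_{s,\omega}^2\log k_{s,\omega}=\kappa(s):=s\coth s-1 .
\]
Set $P_su(\omega)=\fint k_{s,\omega}^2u$. If $\phi^{-1}$ has conformal factor $k_{s,\omega}$, a change of variables gives
\begin{equation}\label{gauge}
\overline{u_\phi}=P_su(\omega)-\kappa(s),\qquad m(u_\phi)=\fint k_{s,\omega}e^u .
\end{equation}

\begin{lemma}\label{max}
Let $u\in H^1(\Sp)$. The functions $\phi\mapsto\overline{u_\phi}$ and $\phi\mapsto m(u_\phi)$ attain their maxima. If the first is maximal at the identity, then $\fint u\,x_j=0$ for $j=1,2,3$. If the second is maximal at the identity, then $\fint e^ux_j=0$ for $j=1,2,3$.
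\end{lemma}

\begin{proof}
We have $2\overline{u_\phi}=S[u]-G(u_\phi)$. The Dirichlet energy of $u\circ\phi$ is independent of $\phi$, while that of $\log\det(d\phi)$ tends to infinity with $s$. Hence $\overline{u_\phi}\to-\infty$ as $s\to\infty$. Also $k_{s,\omega}\rightharpoonup0$ in $L^2$ as $s\to\infty$, so $m(u_\phi)\to0$. Both maxima are therefore attained. The moment conditions follow by differentiating \eqref{gauge} at $s=0$.
\end{proof}

We write
\[
b(u)=\max_\phi\overline{u_\phi}.
\]

\subsection{The first eigenvalue}

For $u\in H^1(\Sp)$, the operator $T_u=e^{u/2}\D^{-1}e^{u/2}$ is compact and self-adjoint on $L^2$, and its spectrum is symmetric about zero. Hence
\[
\lambda_1(u)=\|T_u\|^{-1}.
\]
By the Moser--Trudinger inequality, $u\mapsto e^{u/2}$ is smooth from $H^1$ to $L^4$. So $T_u$ depends smoothly on $u$, and $\lambda_1$ is continuous on $H^1$.

We need two coordinate expressions for $T_u$. Let $z\in\C$ be a stereographic coordinate, and put
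\[
F=\frac{2e^u}{1+|z|^2},\qquad\mathcal C\xi(z)=\frac1{2\pi}\int_\C\frac{\xi(w)}{z-w}\,\mathrm d^2w .
\]
Then $2\bar\partial\,\mathcal C=-2\partial\,\mathcal C^*=\mathrm{Id}$. By the conformal covariance of $\D$, the equation $\D\psi=\lambda e^u\psi$ becomes
\begin{equation}\label{flat}
\psi_1=\lambda\,\mathcal C(F\psi_2),\qquad\psi_2=\lambda\,\mathcal C^*(F\psi_1).
\end{equation}
Consequently $\lambda_1(u)^{-1}=\|R\|$, where $R=F^{1/2}\mathcal CF^{1/2}$ acts on $L^2(\C)$.

Now let $u$ be bounded, write $z=e^{\tau+i\theta}$, and put $r=|z|F=e^u\sech\tau$. Thus $e^{2u}g_0=r^2(\mathrm d\tau^2+\mathrm d\theta^2)$. We have
\[
2\bar\partial\big(e^{-\tau/2}\xi\big)=e^{-3\tau/2}e^{i\theta}\Lambda\xi,\qquad\Lambda=\partial_\tau+i\partial_\theta-\tfrac12 .
\]
The Cauchy transform of a function with compact support in $\C\setminus\{0\}$ is bounded near $0$ and is $O(1/|z|)$ at infinity. After multiplication by $e^{\tau/2}$ it therefore decays at both ends of the cylinder. It follows that
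\begin{equation}\label{cyl}
\lambda_1(u)^{-1}=\big\|r^{1/2}\Lambda^{-1}r^{1/2}\big\|_{L^2(\R\times\mathbb S^1)} .
\end{equation}
The symbol of $\Lambda$ is $it-n-\frac12$ with $t\in\R$ and $n\in\mathbb Z$, so $\|\Lambda^{-1}\|=2$.

In the coordinates $(\tau,\theta)$ we shall also use the following formulas. Suppose that $u=u(\tau)$ is Lipschitz on $\Sp$, and let $u_\pm$ be its values at the poles. Since $u'=(\log r)'+\tanh\tau$, an integration by parts in $S[u]=\int(\frac12u'^2+u\sech^2\tau)\,\mathrm d\tau$ gives
\begin{equation}\label{Sradial}
S[u]=\frac12\int_\R\big((\log r)'^{\,2}-1\big)\,\mathrm d\tau+1+u_++u_-,\qquad a(u)=\frac12\int_\R r^2\,\mathrm d\tau .
\end{equation}

\subsection{Two known inequalities}

\begin{proposition}[B\"ar \cite{Ba}]\label{bar}
For every $u\in H^1(\Sp)$ we have $\lambda_1(u)^2a(u)\ge1$.
\end{proposition}

This is proved in \cite{Ba} for smooth metrics, and it extends to $H^1$ by continuity. It implies that $J_A(u)$ is nonincreasing in $A$.

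\begin{proposition}[Gui and Moradifam \cite{GM}]\label{gm}
If $w\in H^1(\Sp)$ and $\fint e^wx_j=0$ for $j=1,2,3$, then
\[
\log\fint e^w\le\frac18\fint|\nabla w|^2+\bar w .
\]
\end{proposition}

\section{A scalar inequality for the first eigenvalue}

Fix a Killing spinor $\varphi$ with $|\varphi|\equiv1$ and $\nabla_X\varphi=-\frac12X\cdot\varphi$, so that $\D\varphi=\varphi$. Agricola and Friedrich \cite{AF} insert a multiple of $\varphi$ into the Rayleigh quotient of the squared Dirac operator. We work with $\D^{-1}$ instead. This operator is indefinite, but it is nonnegative on the real multiples of $\varphi$.

\begin{lemma}\label{kernel}
For every smooth real function $w$,
\[
\fint\big\langle\D^{-1}(w\varphi),w\varphi\big\rangle=\bar w^2 .
\]
\end{lemma}

\begin{proof}
Let $-\Delta q=w-\bar w$. In dimension two, $\sum_ie_i\cdot X\cdot e_i=0$ for every vector $X$. Hence
\[
\D(\nabla q\cdot\varphi)=-(\Delta q)\varphi-\frac12\sum_ie_i\cdot\nabla q\cdot e_i\cdot\varphi=(w-\bar w)\varphi .
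\]
So $\D^{-1}(w\varphi)=\bar w\varphi+\nabla q\cdot\varphi$. The last term is pointwise orthogonal to $\varphi$.
\end{proof}

\begin{proposition}\label{hardy}
Let $u\in H^1(\Sp)$ satisfy $\lambda_1(u)=1$. Then, for every smooth real function $h$,
\begin{equation}\label{H}
\fint(e^u-1)h^2\le\fint e^{-u}|\nabla h|^2 .
\end{equation}
Moreover,
\begin{equation}\label{H2}
m(u)\le1,\qquad G(u)\ge4\big(a(u)-m(u)\big),
\end{equation}
and $m(u)=1$ only if $u\equiv0$.
\end{proposition}

\begin{proof}
Assume first that $u$ is smooth. Since $\|T_u\|=1$, every smooth spinor $\Xi$ satisfies
\begin{equation}\label{dual}
\fint\langle\D^{-1}\Xi,\Xi\rangle\le\fint e^{-u}|\Xi|^2 .
\end{equation}
Put $w=(e^u-1)h$ and choose
\[
\Xi=e^uh\varphi+\nabla h\cdot\varphi=\D(h\varphi)+w\varphi .
\]
From the first expression, $|\Xi|^2=e^{2u}h^2+|\nabla h|^2$. From the second expression and Lemma \ref{kernel},
\[
\fint\langle\D^{-1}\Xi,\Xi\rangle=\fint h^2+2\fint hw+\bar w^2\ge\fint(2e^u-1)h^2 .
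\]
Substituting both into \eqref{dual} gives \eqref{H}. The choices $h=1$ and $h=e^{u/2}$ give \eqref{H2}.

For general $u$, take smooth $u_n\to u$ in $H^1$. After adding constants that tend to zero, we may assume that $\lambda_1(u_n)=1$. Then \eqref{H} and \eqref{H2} pass to the limit.

Finally, suppose that $m(u)=1$. Taking $h=1+\varepsilon\eta$ in \eqref{H} gives $2\varepsilon\fint(e^u-1)\eta\le O(\varepsilon^2)$ for both signs of $\varepsilon$. Since $\eta$ is arbitrary, $u\equiv0$.
\end{proof}

\section{A Moser--Trudinger inequality with linear growth}

Inequality \eqref{onofri} bounds $\fint e^{2(u-\bar u)}$ by $e^{G(u)}$. In this section we show that the bound becomes linear in $G(u)$ once $u$ has the least Dirichlet energy in its M\"obius orbit. This is the normalization in the invariant of \cite{AF}. The proof is in the spirit of the refined Sobolev inequalities of G\'erard, Meyer and Oru \cite{GMO}.

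\begin{lemma}\label{square}
For every $u\in H^1(\Sp)$,
\[
G(u)=\fint_{\Sp}\int_0^\infty\big|\partial_sP_su(\omega)\big|^2\sinh2s\,\mathrm ds\,\mathrm d\omega .
\]
\end{lemma}

\begin{proof}
The function $k_{s,\omega}^2$ is the Poisson kernel of hyperbolic three-space in polar coordinates. Hence $P_s$ multiplies the spherical harmonics of degree $l$ by a number $p_l(s)$. We have $p_0\equiv1$. For $l\ge1$ and $L=l(l+1)$,
\[
(\sinh^2\!s\;p_l')'=Lp_l,\qquad p_l(0)=0,\qquad p_l(\infty)=1,\qquad|p_l|\le1 .
\]
In particular $|p_l'|\sinh^2s\le Ls$, so $p_l'\sinh s\to0$ at both ends of $(0,\infty)$. The equation also gives
\[
\big(Lp_l^2-p_l'^{\,2}\sinh^2s\big)'=p_l'^{\,2}\sinh2s .
\]
Therefore $\int_0^\infty p_l'^{\,2}\sinh2s\,\mathrm ds=L$. The lemma follows by expanding $u$ in spherical harmonics.
\end{proof}

\begin{proposition}\label{linear}
Let $u\in H^1(\Sp)$ satisfy $\bar u=b(u)$. Then
\[
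\fint e^{2(u-\bar u)}\le1+G(u)+\sqrt{\tfrac23G(u)}\le\frac53+\frac54G(u).
\]
\end{proposition}

\begin{proof}
Put $v=u-\bar u$. By \eqref{gauge}, the assumption means that
\begin{equation}\label{obstacle}
P_sv(\omega)\le\kappa(s)\qquad\text{for all }s\ge0\text{ and }\omega\in\Sp .
\end{equation}
Let
\[
I(\omega)=\int_0^\infty|\partial_sP_sv(\omega)|^2\sinh2s\,\mathrm ds .
\]
By Lemma \ref{square}, $\fint I=G(u)$. So for almost every $\omega$ we have $I(\omega)<\infty$, and then $P_sv(\omega)$ has a limit as $s\to\infty$. Since $P_sv\to v$ in $L^2$, this limit is $v(\omega)$ almost everywhere.

Fix such an $\omega$ with $t=v(\omega)>0$. By \eqref{obstacle} at $s=t$,
\[
\int_t^\infty\partial_sP_sv(\omega)\,\mathrm ds\ge t-\kappa(t)=1-\frac{2t}{e^{2t}-1}>0 .
\]
On the other hand,
\[
\int_t^\infty\frac{\mathrm ds}{\sinh2s}=\frac12\log\Big(1+\frac2{e^{2t}-1}\Big)\le\frac1{e^{2t}-1}.
\]
The Cauchy--Schwarz inequality now gives
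\[
I(\omega)\ge(e^{2t}-1)\Big(1-\frac{2t}{e^{2t}-1}\Big)^2\ge e^{2t}-1-4t .
\]
Thus $e^{2v}\le1+I+4v_+$ almost everywhere, the inequality being trivial where $v\le0$. Taking means, and using $\fint v_+=\frac12\fint|v|$, we get
\[
\fint e^{2v}\le1+G(u)+2\fint|v| .
\]
By Lemma \ref{max}, $v$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. Hence $\fint v^2\le G(u)/6$, which proves the first inequality. The second follows from $\sqrt{2G/3}\le\frac14G+\frac23$.
\end{proof}

\section{The supersymmetric inequality}

\noindent\textbf{Proof of Theorem \ref{main}.}
For (i) and (ii), we add a constant to $u$ so that $\lambda_1(u)=1$. Write $a=a(u)$ and $b=b(u)$. Then $a\ge1$ by Proposition \ref{bar}, and
\[
J_A(u)=G(u)+2\bar u-A(a-1).
\]
We may replace $u$ by any $u_\phi$ without changing $\lambda_1$, $a$, $b$ or $J_A$.

\medskip
\emph{Step 1: if $e^{2b}\le1/5$, then $J_A(u)>1$ for all $A\le4$.}
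By Lemma \ref{max} we may assume that $\bar u=b$. Put $t=e^{-2b}\ge5$. Proposition \ref{linear} gives $G(u)\ge\frac45at-\frac43$. Hence
\[
J_4(u)\ge a\Big(\frac45t-4\Big)-\log t+\frac83\ge\frac45t-\log t-\frac43 ,
\]
where we used $a\ge1$ and $t\ge5$. The right-hand side increases for $t\ge5$, and at $t=5$ it equals $\frac83-\log5>1$. Since $J_A\ge J_4$ for $A\le4$, the claim follows.

\medskip
\emph{Step 2: proof of (ii).}
By Step 1 we may assume that $e^{2b}>1/5$, and again that $\bar u=b$. By \eqref{H2},
\[
J_4(u)\ge2b+4\big(1-m(u)\big)\ge2b>-\log5 .
\]

\medskip
\emph{Step 3: proof of (i).}
By Step 1 we may again assume that $e^{2b}>1/5$. This time we choose the representative of the M\"obius orbit for which $m=m(u)$ is maximal. Jensen's inequality and \eqref{H2} give
\[
5^{-1/2}<e^b\le m\le1 .
\]
By Lemma \ref{max}, Proposition \ref{gm} applies to $w=u$. It yields $\frac14G(u)+2\bar u\ge2\log m$. We estimate the remaining three quarters of $G(u)$ by \eqref{H2}:
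\[
S[u]=\frac34G(u)+\Big(\frac14G(u)+2\bar u\Big)\ge3(a-m)+2\log m .
\]
Therefore, for $A\le3$,
\[
J_A(u)\ge J_3(u)\ge3(1-m)+2\log m .
\]
The right-hand side is concave in $m$ and vanishes at $m=1$. At $m=5^{-1/2}$ it equals
\[
3-\frac3{\sqrt5}-\log5>3-1.342-1.610>0 .
\]
So it is positive for $5^{-1/2}<m<1$, and $J_A(u)\ge0$.

If $J_A(u)=0$, then $m=1$. By Proposition \ref{hardy}, the chosen representative vanishes identically, so the metric is round. Conversely, $J_A(0)=0$, and by invariance $J_A$ vanishes on all round metrics.

\medskip
\emph{Step 4: proof of (iii).}
As in \cite{AJ}, we use long cylinders. For $L\ge4$, let $u_L=\log(r_L\cosh\tau)$, where
\[
r_L(\tau)=\tfrac12\min\big\{1,e^{L-|\tau|}\big\}.
\]
This is an even Lipschitz function on $\Sp$, with value $L-2\log2$ at both poles. By \eqref{Sradial},
\[
S[u_L]=L+1-4\log2,\qquad a(u_L)=\frac L4+\frac18\ge1 .
\]
Since $r_L\le\frac12$ and $\|\Lambda^{-1}\|=2$, formula \eqref{cyl} gives $\lambda_1(u_L)\ge1$. For $A>4$, the function $\lambda\mapsto2\log\lambda-A\lambda^2a(u_L)$ decreases on $[1,\infty)$. Hence
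\[
J_A(u_L)\le S[u_L]-A\big(a(u_L)-1\big)=\Big(1-\frac A4\Big)L+O(1).
\]
This tends to $-\infty$ as $L\to\infty$.\qed

\bigskip
\noindent\textbf{Proof of Corollary \ref{det}.}
By uniformization we may assume that $g=e^{2u}g_0$ with $a(u)=1$. Polyakov's formula (see \cite{OPS}) then reads
\[
\log\det\Delta_g-\log\det\Delta_{g_0}=-\tfrac13S[u].
\]
The two bounds are the inequalities $J_3(u)\ge0$ and $J_4(u)\ge-\log5$. A bound of the same form with a rate larger than $4/3$ would make $J_A$ bounded from below on smooth functions for some $A>4$. By the continuity of $J_A$ on $H^1$, this contradicts (iii).\qed

\section{Rotationally symmetric metrics}

\noindent\textbf{Proof of Theorem \ref{radial}.}
Write $e^{2u}g_0=r(\tau)^2(\mathrm d\tau^2+\mathrm d\theta^2)$. Since $u$ is smooth,
\[
r=c_\pm e^{-|\tau|}\big(1+O(e^{-|\tau|})\big)\qquad\text{as }\tau\to\pm\infty,
\]
with $c_\pm>0$.

\medskip
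\emph{Step 1: a positive eigenspinor.}
On functions independent of $\theta$, the operator $-r^{1/2}\Lambda^{-1}r^{1/2}$ has the nonnegative Hilbert--Schmidt kernel
\[
r(\tau)^{1/2}e^{(\tau-\tau')/2}r(\tau')^{1/2}\,\mathbf 1_{\{\tau'>\tau\}} .
\]
Let $1/\lambda$ be its norm. By \eqref{cyl}, $\lambda\ge\lambda_1(u)$. Add a constant to $u$ so that $\lambda=1$. By Proposition \ref{bar}, the function $t\mapsto2\log t-4t^2a(u)$ decreases on $[\lambda_1(u),\infty)$. Therefore
\begin{equation}\label{reduce}
J_4(u)\ge S[u]-4a(u)+4 .
\end{equation}

Since the kernel is nonnegative, the norm is attained on nonnegative functions. This gives nonzero bounded functions $f_1,f_2\ge0$ with
\[
f_1(\tau)=\int_\tau^\infty e^{(\tau-t)/2}rf_2\,\mathrm dt,\qquad
f_2(\tau)=\int_{-\infty}^\tau e^{(t-\tau)/2}rf_1\,\mathrm dt .
\]
These formulas show that $f_1$ and $f_2$ are positive everywhere, and that
\[
f_1'=\tfrac12f_1-rf_2,\qquad f_2'=-\tfrac12f_2+rf_1 .
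\]
They also show that $f_1\sim c_0e^{\tau/2}$, for some $c_0>0$, and $2f_2\sim rf_1$ as $\tau\to-\infty$. In the same way $2f_1\sim rf_2$ as $\tau\to+\infty$. All relative errors are exponentially small.

Consider the Pr\"ufer angle $\vartheta=2\arctan(f_2/f_1)\in(0,\pi)$. It satisfies
\[
\vartheta'=2r-\sin\vartheta,\qquad\vartheta(-\infty)=0,\qquad\vartheta(+\infty)=\pi .
\]
Set
\[
c=\cos\vartheta,\qquad\sigma=\sin\vartheta,\qquad q=\frac r\sigma,\qquad\ell=\log q .
\]
Then $q\to1$ exponentially at both ends, and
\begin{equation}\label{ode}
c'=-\sigma^2(2q-1),\qquad(\log r)'=\ell'+c(2q-1).
\end{equation}

\medskip
\emph{Step 2: a sum of squares.}
Let $\varrho=\log\tan(\vartheta/2)$. Then $\varrho'=2q-1$ and $\sigma=\sech\varrho$. Since $u=\ell+\log\sech\varrho+\log\cosh\tau$, the values of $u$ at the poles satisfy
\[
u_++u_-=\lim_{T\to\infty}\big(2T-\varrho(T)+\varrho(-T)\big)=\int_\R(2-2q)\,\mathrm d\tau .
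\]
Also $\int_\R\sigma^2(2q-1)\,\mathrm d\tau=2$ by \eqref{ode}. Inserting these into \eqref{Sradial}, we find that
\[
S[u]-4a(u)+4=\int_\R\mathcal L\,\mathrm d\tau,
\]
where
\[
\mathcal L=\frac12\big(\ell'+c(2q-1)\big)^2+\frac32-2q-2q^2\sigma^2+\frac52\sigma^2(2q-1).
\]
Using $c^2+\sigma^2=1$, this expands to
\[
\mathcal L=\frac12\ell'^{\,2}+c(2q-1)\ell'-\sigma^2(2q-1)(q-1)+2c^2(q-1)^2 .
\]
By \eqref{ode},
\[
\big(c(q-1)\big)'=-\sigma^2(2q-1)(q-1)+cq\ell' ,
\]
and the integral of this derivative is zero. Subtracting it from $\mathcal L$, we obtain
\begin{equation}\label{sos}
S[u]-4a(u)+4=\int_\R\Big[\frac12\big(\ell'+c(q-1)\big)^2+\frac32c^2(q-1)^2\Big]\,\mathrm d\tau .
\end{equation}
Together with \eqref{reduce}, this proves that $J_4(u)\ge0$.

Suppose that $J_4(u)=0$. Then both squares in \eqref{sos} vanish. Hence $c(q-1)=0$ and $\ell'=0$, so $q\equiv1$. It follows that $\varrho=\tau-\tau_0$ and $r=\sech(\tau-\tau_0)$ for some $\tau_0$. This is a round metric.\qed

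\section{Classification and existence of least-energy solutions}

\noindent\textbf{Proof of Theorem \ref{class}.}
On a solution, the spinorial terms in $E$ cancel. This gives \eqref{EJ}, and the lower bound follows from Theorem \ref{main}(i).

If equality holds, then $e^{2u}g_0$ is round. After a M\"obius transformation, $u$ is constant. Since the solution is principal, $|h_2|e^u=1$. So $\D\psi=-\psi$, and $\psi$ is a Killing spinor. The first equation of \eqref{SL} then gives $|\psi|^2=A-1$. Conversely, every such pair is a principal solution with the stated energy.\qed

\bigskip
For the existence theorem we must differentiate $\lambda_1$. The following lemma makes this possible. We include a short proof for completeness.

\begin{lemma}\label{simple}
For every $u\in H^1(\Sp)$, the eigenspace of $\lambda_1(u)$ has complex dimension two. The function $\lambda_1$ is of class $C^1$ on $H^1(\Sp)$, and for every first eigenspinor $\psi$,
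\begin{equation}\label{deriv}
\mathrm d(\log\lambda_1)(u)[\eta]=-\frac{\int\eta\,e^u|\psi|^2\,\mathrm dv}{\int e^u|\psi|^2\,\mathrm dv}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\lambda_1(u)=1$, so that $\|R\|=1$. The map $(\psi_1,\psi_2)\mapsto(\bar\psi_2,-\bar\psi_1)$ preserves the system \eqref{flat}. It sends $\psi$ to a spinor of the same length that is pointwise Hermitian-orthogonal to $\psi$. So the dimension is at least two. For the opposite bound, it suffices to show that a solution of \eqref{flat} with $\psi(0)=0$ vanishes identically.

We have $\psi\in L^4$, and $F\in L^p_{\rm loc}$ for all finite $p$. Hence $\psi\in C^{1/3}_{\rm loc}$. As $\psi(0)=0$, the functions
\[
\xi_j=F^{1/2}\psi_j/z,\qquad j=1,2,
\]
belong to $L^2(\C)$. Subtract from \eqref{flat} its value at $z=0$, and use the identity $\frac1{z-w}+\frac1w=\frac z{w(z-w)}$. This gives
\[
\xi_1=R\xi_2,\qquad\frac z{\bar z}\,\xi_2=R^*\Big(\frac z{\bar z}\,\xi_1\Big).
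\]
Therefore $\|\xi_2\|\le\|\xi_1\|\le\|\xi_2\|$, and so $\|R\xi_2\|=\|\xi_2\|$. Since $\|R\|=1$, it follows that $\xi_2=R^*R\xi_2=R^*\xi_1$. Thus
\[
-2\partial(\psi_2/z)=F\psi_1/z\qquad\text{on }\C\setminus\{0\}.
\]
Comparing with $-2\partial\psi_2=F\psi_1$, we get $\psi_2/z^2=0$. Hence $\psi\equiv0$.

The top eigenvalue of $T_u$ therefore has constant multiplicity, so it is a $C^1$ function of $u$. Formula \eqref{deriv} is the usual first variation formula.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{exist}.}
Write $v=u+\log|h_2|$ and $A_0=\max(h_1/h_2^2)<4$. Let
\[
\mathcal M=\big\{u\in H^1(\Sp):\ u\text{ is even and }\lambda_1(v)=1\big\}.
\]
This set is nonempty, because any even function can be moved into it by adding a constant. A principal solution with $u$ even has $u\in\mathcal M$ and $E(u,\psi)=E(u,0)$. So we minimize $E(u,0)$ on $\mathcal M$.

\medskip
\emph{Step 1: existence of a minimizer.}
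Let $u\in\mathcal M$. Since $v$ is even, Proposition \ref{gm} applies to $w=2v$. Together with $a(v)\ge1$, it gives
\[
S[v]\ge\tfrac12G(v).
\]
By Theorem \ref{main}(ii), $a(v)\le\frac14S[v]+C$. Hence, with constants $C$ depending only on $h_1$ and $h_2$,
\begin{align*}
\frac1{4\pi}E(u,0)&\ge S[v]-C\sqrt{G(v)}-A_0\,a(v)-C\\
&\ge\Big(1-\frac{A_0}4\Big)S[v]-C\sqrt{S[v]}-C .
\end{align*}
Along a minimizing sequence $u_n$, the numbers $S[v_n]$ are therefore bounded. So are $G(v_n)$ and $2\bar v_n=S[v_n]-G(v_n)$.

After passing to a subsequence, $u_n\rightharpoonup u$ in $H^1$. By the Moser--Trudinger inequality, $e^{v_n/2}\to e^{v/2}$ in $L^p$ for every finite $p$. Hence $T_{v_n}\to T_v$ in norm, and $u\in\mathcal M$. By weak lower semicontinuity, $u$ is a minimizer.

\medskip
\emph{Step 2: the equation.}
Let $\psi\not\equiv0$ solve $\D\psi=e^v\psi$. By Lemma \ref{simple}, there is a Lagrange multiplier $\mu\in\R$ such that
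\begin{equation}\label{EL}
-\Delta u+1-h_1e^{2u}=-\mu\,e^v|\psi|^2
\end{equation}
holds against even test functions. The functional $\lambda_1$ is invariant under the antipodal map, since this map is an isometry and the Dirac spectrum is symmetric. By \eqref{deriv}, the function $e^v|\psi|^2$ is therefore even. So both sides of \eqref{EL} are even, and \eqref{EL} holds against all test functions.

Integrating \eqref{EL}, and using $h_1>h_2^2$ and Proposition \ref{bar}, we obtain
\[
\mu\int_{\Sp}e^v|\psi|^2\,\mathrm dv=\int_{\Sp}h_1e^{2u}\,\mathrm dv-4\pi>4\pi\big(a(v)-1\big)\ge0 .
\]
Thus $\mu>0$. Put $\tilde\psi=\sqrt\mu\,e_1\cdot e_2\cdot\psi$. Since $e^v=-h_2e^u$, we have $\D\tilde\psi=h_2e^u\tilde\psi$, and \eqref{EL} becomes the first equation of \eqref{SL}. So $(u,\tilde\psi)$ is a principal solution. The spinor is H\"older continuous, as in the proof of Lemma \ref{simple}, and elliptic bootstrapping shows that the solution is smooth. Since $u$ minimizes $E(\cdot,0)$ on $\mathcal M$, it has the least energy among principal solutions with $u$ even.\qed

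\end{document}
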